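\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\lec}{\lesssim}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\title[The range of powers in the randomized final-data problem]
{The range of powers in the randomized final-data problem for systems of nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $L^2$ subcritical systems of nonlinear Schr\"odinger equations, Nakanishi and Yamamoto solved the final-data problem uniquely for almost every randomized $L^2$ profile when the power exceeds an exponent $p_1(d)$. We lower this exponent in every dimension. We also show that their theorem does not extend to the whole short range $p>2/d$: in every dimension there are systems for which uniqueness fails almost surely. In one dimension the two results meet, and the threshold is the real root $2.122\ldots$ of $2p^3-p^2-5p-4$. For $d\ge3$ and $p>p_1(d)$, we prove uniqueness with no auxiliary condition at time infinity.
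\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with solutions having a prescribed behavior as $t\to\infty$ for the system
\begin{equation}\tag{NLS}\label{NLS}
 i\partial_tu+M\Delta u=f(u),\qquad u:\R\times\R^d\to\C^N .
\end{equation}
Here $M$ is a real invertible diagonal matrix, and $f$ is of order $p+1$ with $2/d<p<4/d$; see Assumption \ref{ass}. Put $U(t)=e^{itM\Delta}$ and $r_0=2(d+2)/d$. A solution is always understood to be in $C(\R;L^2)\cap L^{r_0}_{loc}(\R;L^{r_0})$. It \emph{scatters to} $\varphi$ if $\|u(t)-U(t)\varphi\|_{L^2}\to0$ as $t\to\infty$. The final-data problem asks for existence and uniqueness of $u$ when $\varphi$ is given.

The model case is the scalar equation with $f(u)=\pm|u|^pu$, where scattering fails for $p\le2/d$ \cite{Ba}. For $p>2/d$ and $d\ge3$, Nakanishi \cite{Na} found a solution for every $\varphi\in L^2$ by compactness. Uniqueness is a supercritical question in $L^2$. The deterministic theory requires weights on $\varphi$, and Guo, Shen, Wu and Yang \cite{GSWY} recently showed that uniform continuity can fail below the critical weight.

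Murphy \cite{Mu} randomized $\varphi$ in physical space. He obtained almost sure existence and uniqueness above the Strauss exponent, and left the rest of the range $p>2/d$ as an open problem. Nakanishi and Yamamoto \cite{NY} treated the systems \eqref{NLS} for
\[
 p>p_1(d)=\frac{4-d+\sqrt{d^2+24d+16}}{4d},
\]
with uniqueness in a time-weighted Strichartz class. To our knowledge this exponent has not been lowered since. Related almost sure results concern the Zakharov system \cite{Sp} and, with another randomization, the initial-data problem \cite{SW}.

We work in the setting of \cite{NY}.

\begin{defi}\label{def}
Let $0\le\chi_0\in C_c^\infty(\R^d)$ with $\chi_0(0)>0$, and suppose that the translates $\chi_k=\chi_0(\cdot-k)$, $k\in\Z^d$, sum to $1$. Let $\Gamma_k=(g^k_{a,b})$ be real random $N\times N$ matrices. For each $(a,b)$ we require that the $g^k_{a,b}$ be independent and that $\mathbb{E}\exp(\lambda g^k_{a,b})\le \exp(C\lambda^2)$ for all $\lambda\in\R$ and all $k$. The randomization of $u_+\in L^2(\R^d;\C^N)$ is $u_+^\omega=\sum_k\chi_k\Gamma_k(\omega)u_+$.
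\end{defi}

\begin{ass}\label{ass}
We have $2/d<p<4/d$, and:
\begin{enumerate}
\item[(i)] $f(0)=0$ and $|f(u)-f(v)|\le C(|u|+|v|)^p|u-v|$ on $\C^N$;
\item[(ii)] $\Im(u^*\Lambda f(u))=0$ on $\C^N$ for a positive definite Hermitian matrix $\Lambda$ commuting with $M$.
\end{enumerate}
\end{ass}

Then \eqref{NLS} is globally well-posed in $L^2$, and the Strichartz norms of a solution on unit intervals are uniformly bounded; see \cite{Ts} and \cite[Section 3]{NY}.

Our uniqueness class is defined by smoothness in the sense of Kato \cite{Ka}. For $V(t,x)\ge0$ and an interval $I$, let
\[
 [V]_I=\sup_{\|\phi\|_{L^2}\le1}\int_I\int_{\R^d}V|U(t)\phi|^2\,dx\,dt .
\]
The condition on $u$ is
\begin{equation}\tag{K}\label{K}
 [\,|u|^p]_{(R,\infty)}=O(R^{-\kappa})\quad\text{as }R\to\infty,\text{ for some }\kappa>0 .
\end{equation}
The ranges of $p$ are described by
\[
 \delta=\frac{dp}2-1,\qquad \Theta(p)=\frac2p-\frac d2-2\delta .
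\]
The function $\Theta$ is decreasing, and $p>p_1(d)$ means $\Theta(p)<0$. Let $\theta_d$ be the supremum of those $\theta\in[0,\frac d{2(d+1)})$ for which the extension estimate
\begin{equation}\label{ext}
 \Big\|\int_{\R^d}e^{i(x\cdot\xi+t|\xi|^2)}F(\xi)\,d\xi\Big\|_{L^r(\R^{1+d})}\lec\|F\|_{L^q},\qquad
 \frac dq=\frac d2-\theta,\quad\frac{d+2}r=\frac d2+\theta
\end{equation}
holds. It is known for $0\le\theta<1/(d+3)$, that is, for $2(d+3)/(d+1)<r\le r_0$. This is due to Fefferman and Zygmund for $d=1$ \cite{Fe,Zy} and to Tao for $d\ge2$ \cite[Corollary 1.2]{Ta1}; the restriction to bounded $\xi$ is removed by scaling. Thus $\theta_d\ge1/(d+3)$.

\begin{thm}[Main Theorem]\label{main}
Let Assumption \ref{ass} hold, and suppose that
\[
 \Theta(p)<\frac1{p+1}\quad\text{if }d=1,\qquad \Theta(p)<\theta_d\quad\text{if }d\ge2 .
\]
Then for every $u_+\in L^2$ and almost every $\omega$, there is exactly one solution $u$ of \eqref{NLS} which scatters to $u_+^\omega$ and satisfies \eqref{K}. For every admissible pair $(a,b)$ and every $\epsilon\in[0,\delta)$,
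\begin{equation}\label{rate}
 t^\epsilon\big(u-U(t)u_+^\omega\big)\in L^a_tL^b_x((1,\infty)\times\R^d).
\end{equation}
\end{thm}

\begin{thm}\label{uncond}
Let Assumption \ref{ass} hold with $d\ge3$ and $p>p_1(d)$. Then, almost surely, the solution in Theorem \ref{main} is the only solution which scatters to $u_+^\omega$.
\end{thm}

\begin{thm}\label{counter}
Let $d\ge1$, $p>2/d$ and
\[
 \Theta(p)>\min\Big(\frac12,\frac1{p+1}\Big).
\]
There are a system satisfying Assumption \ref{ass} with $M=\Lambda=I$, a randomization as in Definition \ref{def}, and $u_+\in L^2$, such that the following hold for every $\omega$.
\begin{enumerate}
\item[(a)] There is a circle of distinct solutions which scatter to $u_+^\omega$, satisfy \eqref{rate}, and have the same modulus.
\item[(b)] No solution which scatters to $u_+^\omega$ satisfies \eqref{K}.
\end{enumerate}
\end{thm}

\begin{rem}
The range in Theorem \ref{counter} is non-empty in every dimension. For $d=1$ the two theorems leave only the endpoint, since $\Theta(p)<1/(p+1)$ is equivalent to $(dp-2)(p+1)(2p+1)>2$.

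The equality $\theta_d=d/(2(d+1))$ is the restriction conjecture on the scaling line. By parabolic rescaling it follows from the sharp estimate for the sphere announced in \cite{Ch}; see also the account of OpenAI's work in \cite{Wa}. We have not checked these preprints, and they would enter only through the value of $\theta_d$. With that value, the gap for $d\ge3$ is $d/(2(d+1))\le\Theta(p)\le1/2$, which closes as $d\to\infty$. Numerically:
\[
\begin{array}{l|cccc}
 d&1&2&3&4\\ \hline
 p_1(d)&2.351&1.281&0.904&0.707\\
 \text{Theorem \ref{main} with }\theta_d\ge1/(d+3)&2.122&1.220&0.874&0.689\\
 \text{Theorem \ref{main} with }\theta_d=d/(2(d+1))&2.122&1.180&0.838&0.659\\
 \text{Theorem \ref{counter}}&2.122&1.142&0.816&0.647\\
 2/d&2&1&0.667&0.5
\end{array}
\]
\end{rem}

\begin{rem}
For $p>p_1(d)$, the solution of \cite{NY} satisfies \eqref{K} by \eqref{HS} below, so it is the same as ours. There \eqref{rate} was obtained for $\epsilon<dp/(4(p+1))$, which is smaller than $\delta$ in that range.

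We do not determine the exact threshold for $d\ge2$. Moreover, Theorem \ref{counter} uses a system with many components, a Lipschitz nonlinearity, and random signs on a sublattice. It does not decide Murphy's question for the scalar power, but it shows that a positive answer must use more than Assumption \ref{ass} and Definition \ref{def}.
\end{rem}

The argument of \cite{NY} measures the forcing $f(U(t)u_+^\omega)$ in dual Strichartz norms. After randomization this forcing also decays in $L^q_x$ for $q>2$, and \eqref{ext} converts that decay into a gain. Restriction estimates beyond $L^2$ were applied to NLS with non-$L^2$ data in \cite{VV,Gr}.

For Theorem \ref{counter} we write down the solution first and the nonlinearity afterwards, as Tao did for a blowup problem \cite{Ta2}. Some free components of the solution determine $(t,x)$, in the manner of Assouad's embedding \cite{As}. This allows $f$ to produce focusing waves, which make $|u|^p\gg1/t$ on $|x|\lec\sqrt t$. A self-similar unstable mode then gives non-uniqueness, in the spirit of \cite{JS}.

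We end the introduction with some notation. We write $I_R=(R,\infty)$, $J_R=[R,2R]$ and $L^r(I)=L^r(I\times\R^d)$. A pair $(a,b)\in[2,\infty]^2$ is admissible if $2/a+d/b=d/2$ and $(a,b,d)\ne(2,\infty,2)$. The bound $\lec R^{\alpha+}$ means $\lec R^{\alpha+\epsilon}$ for each $\epsilon>0$. Finally,
\[
 z=U(t)u_+^\omega,\qquad \D G(t)=\int_t^\infty U(t-s)G(s)\,ds ,
\]
where the integral is the limit of its truncations in the sense of distributions.

\section{Linear estimates}

The only probabilistic input is the following.

\begin{lem}[{\cite[Lemma 2.2]{NY}}]\label{random}
Let $0<a<\infty$, $2<b<\infty$ and $0\le\epsilon<d/2-d/b-1/a$. Then $t^\epsilon z\in L^a(I_1;L^b)$ almost surely.
\end{lem}

We use it for countably many exponents and fix $\omega$ outside the exceptional set. In particular,
\begin{equation}\label{force}
 \||z|^{p+1}\|_{L^1(J_R;L^q)}\lec R^{-\delta-d(1/2-1/q)+}\qquad(2\le q<\infty,\ R\ge1).
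\end{equation}
H\"older's inequality and the Strichartz estimate \cite{KT} give
\begin{equation}\label{HS}
 [V]_I\lec|I|^{1-\frac{d+2}{2\nu}}\|V\|_{L^\nu(I)}\qquad\big(\tfrac{d+2}2\le\nu\le\infty\big).
\end{equation}
We call $V$ \emph{short range} on $I_T$ if, for some $\kappa>0$, we have $[V]_{I_R}\lec R^{-\kappa}$ for $R\ge T$ and $[V]_I\lec|I|^\kappa$ for all $I\subset I_T$. By \eqref{HS}, $|u|^p$ is short range for every solution satisfying \eqref{K}. So is $|z|^p$, because \eqref{HS} and Lemma \ref{random} with $a=b$ large give $[|z|^p]_{J_R}\lec R^{-\delta+dp/(2b)+}$.

As in \cite{Fo}, we use the Whitney decomposition of $\{t<s\}$ into squares $I\times I'$. Here $I,I'$ are dyadic intervals of the same length $\tau$, at distance between $\tau$ and $2\tau$, and each interval occurs a bounded number of times. The corresponding piece of $\D$ is $KG=1_I(t)\int_{I'}U(t-s)G(s)\,ds$.

\begin{lem}\label{kato}
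Let $V$ be short range, let $R$ be large, and let $(a,b)$ be admissible.
\begin{enumerate}
\item[(i)] If $|G|\le V^{1/2}h$ with $h\in L^2(I_R)$, then $\D G\in C(I_R;L^2)$ and, for some $c>0$,
\[
 \|V^{1/2}\D G\|_{L^2(I_R)}+\|\D G\|_{L^a(I_R;L^b)}\lec R^{-c}\|h\|_{L^2(I_R)} .
\]
\item[(ii)] Suppose that $w\in C_tL^2_x$, $\|w(t)\|_{L^2}\to0$, $V^{1/2}w\in L^2(I)$ for bounded $I\subset I_R$, and $|(i\partial_t+M\Delta)w|\lec V|w|+|F|$. Then $\|w\|_{L^a(I_R;L^b)}\lec\|F\|_{L^1(I_R;L^2)}$.
\end{enumerate}
\end{lem}

\begin{proof}
By duality, $\|\int_{I'}U(-s)G\,ds\|_{L^2}\le[V]_{I'}^{1/2}\|h\|_{L^2(I')}$ for every interval $I'$. This gives the continuity. For a Whitney square of side $\tau$ we have $[V]_{I'\cap I_R}\lec\min(\tau,1/\tau,1/R)^\kappa$. Estimate $KG$ by the definition of $[V]$ or by the Strichartz estimate. Summing in $\ell^2$ over the squares of side $\tau$, and then over $\tau$, proves (i).

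For (ii), Duhamel's formula from a time $R'>R$ and (i) give
\[
 \|V^{1/2}w\|_{L^2([R,R'])}\lec\|w(R')\|_{L^2}+\|F\|_{L^1(I_R;L^2)}+R^{-c}\|V^{1/2}w\|_{L^2([R,R'])}.
\]
Absorb the last term, let $R'\to\infty$, and apply (i) again.
\end{proof}

The local integrability in (ii) is automatic when $V\in L^{r_0/p}$ and $w\in L^2\cap L^{r_0}$ locally in time, as in all our applications.

\begin{lem}\label{Lq}
{\rm(i)} If \eqref{ext} holds, then $\|U(t)F\|_{L^r([-R,R])}\lec R^\theta\|F\|_{L^q}$.

{\rm(ii)} If $d=1$ and $2\le q<\infty$, then $[|U(t)F|^2]_{[-R,R]}^{1/2}\lec R^{\frac12-\frac1{2q}}\|F\|_{L^q}$.
\end{lem}

\begin{proof}
For a scalar $m\ne0$ we have
\[
 |e^{itm\Delta}F(x)|=C|t|^{-d/2}\big|E_mF(\tfrac1t,\tfrac xt)\big|,\qquad E_mF(s,y)=\int e^{i(s|\xi|^2-2y\cdot\xi)/(4m)}F(\xi)\,d\xi .
\]
In the $L^r$ integral, the change of variables $(s,y)=(1/t,x/t)$ produces the factor $|t|^{d+2-dr/2}=|t|^{r\theta}$. This proves (i).

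For (ii), scaling and dyadic summation reduce us to $|t|\sim1$, where we need
\[
 \|E_mF\cdot E_{m'}\phi\|_{L^2(|s|\sim1)}\lec\|F\|_{L^q}\|\phi\|_{L^2}.
\]
By conjugation we may assume $m,m'>0$. Let $F_j,\phi_j$ be the restrictions to $[j,j+1]$. The map $(\xi,\xi')\mapsto(\xi/m+\xi'/m',\,\xi^2/m+\xi'^2/m')$ is at most two-to-one, with Jacobian $\sim|\xi-\xi'|$. By Plancherel, the sum of the products with $|j-j'|\ge2$ therefore has squared norm
\[
 \lec\iint\LR{\xi-\xi'}^{-1}|F(\xi)|^2|\phi(\xi')|^2\,d\xi\,d\xi'\lec\|F\|_{L^q}^2\|\phi\|_{L^2}^2 .
\]
The products with $|j-j'|\le1$ have boundedly overlapping frequency supports in $y$. Each has norm $\lec\|F_j\|_{L^1}\|\phi_{j'}\|_{L^2}\le\|F\|_{L^q}\|\phi_{j'}\|_{L^2}$.
\end{proof}

For $d=1$ we set $\|w\|_{A(I)}=\|w\|_{L^4(I)}+[|w|^2]_I^{1/2}$.

\begin{lem}\label{inhom}
Let $J$ be a bounded interval and $|G|\le|w|^{p+1}1_J$.
\begin{enumerate}
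\item[(i)] If $p(d+2)/2<r$ and $p+2-\frac2{d+2}\le r\le r_0$, then
\[
 \|\D G\|_{L^r(J)}\lec|J|^{1-\frac{p(d+2)}{2r}}\|w\|_{L^r(J)}^{p+1}.
\]
\item[(ii)] If $d=1$ and $2<p<5/2$, then $\|\D G\|_{L^4(J)}\lec|J|^{\frac{5-2p}8}\|w\|_{A(J)}^{p+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\tau=1$. By the dispersive and Strichartz estimates, $K:L^{\tilde r'}(I')\to L^r(I)$ is bounded when $(1/\tilde r,1/r)$ is one of $(0,0)$, $(\frac12,\frac12)$, $(\frac12,\frac1{r_0})$, $(\frac1{r_0},\frac12)$. By interpolation it is bounded when $r,\tilde r\ge2$ and $\frac d{d+2}\le r/\tilde r\le\frac{d+2}d$.

Take $\tilde r'=r/(p+1)$, so that $r/\tilde r=r-p-1$. The conditions hold because $r_0\le\min(2p+2,\,p+2+2/d)$. By scaling, the norm for general $\tau$ is $O(\tau^{1-p(d+2)/(2r)})$. Sum over the squares using $\ell^{r/(p+1)}\subset\ell^r$, and then over $\tau\le|J|$.

(ii) Normalize $\|w\|_{A(J)}=1$, fix a Whitney square, and put $n=\|w\|_{L^4(I'\cap J)}\le1$. Let $G_{\le\lambda}$ and $G_\lambda$ be the parts of $G$ where $|w|\le\lambda$ and $\lambda<|w|\le2\lambda$. Both are $O(\lambda^{p-2}|w|^3)$. Since
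\[
 \iint_{I'\cap J}|w|^3|U(s)\phi|\le n^2\|\phi\|_{L^2},
\]
their images under $K$ are free waves on $I$ with $L^2_x$ norm $O(\lambda^{p-2}n^2)$. The $L^8_tL^4_x$ Strichartz estimate gives $\|KG_{\le\lambda}\|_{L^4(I)}\lec\tau^{1/8}\lambda^{p-2}n^2$.

The dispersive estimate gives $\|KG_\lambda\|_{L^\infty}\lec\tau^{-1/2}\lambda^{p-3}n^4$. Hence
\[
 \|KG_\lambda\|_{L^4(I)}\le\tau^{1/4}\|KG_\lambda\|_{L^\infty_tL^2_x}^{1/2}\|KG_\lambda\|_{L^\infty}^{1/2}\lec\lambda^{p-5/2}n^2 .
\]
Use the first bound with $\lambda=\tau^{-1/4}$, and the second with $\lambda=2^j\tau^{-1/4}$ for $j\ge0$. This yields $\|KG\|_{L^4(I)}\lec\tau^{(5-2p)/8}n^2$. Now sum as in (i).
\end{proof}

\section{Proof of the main theorem}

We first construct a space in which the Duhamel map is a contraction. Below, $T\ge1$ is dyadic and $R,R'\ge T$ are dyadic.

\begin{lem}\label{space}
Under the hypotheses of Theorem \ref{main}, there is a Banach lattice $X$ of functions on $I_T\times\R^d$ with the following properties, where $C,c>0$ do not depend on $T$.
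\begin{enumerate}
\item[(a)] If $|G|\le|z|^{p+1}+|w|^{p+1}$ and $\|w\|_X\le1$, then $\|\D G\|_X\le CT^{-c}$.
\item[(b)] $|w|^p$ is short range for every $w\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The case $\Theta(p)<\theta_d$.} Choose $\theta>\Theta(p)$ for which \eqref{ext} holds, taking $\theta=0$ if $\Theta(p)<0$.

The corresponding $r$ satisfies the conditions of Lemma \ref{inhom}(i). This is clear if $r=r_0$. Otherwise $\Theta(p)\ge0$, which forces $p<\bar p:=\frac2d+\frac2{d+2}$, since
\[
 \Theta(\bar p)=\frac d{2(d+1)}-\frac{2d}{d+2}<0 .
\]
The conditions then follow from $r>2+2/d$.

We have $0<\frac1p-\frac{d+2}{2r}=\delta-\frac12(\theta-\Theta(p))$. So we can fix $\alpha$ with
\[
 \frac1p-\frac{d+2}{2r}<\alpha<\delta,\qquad\text{and put}\quad\|w\|_X=\sup_RR^\alpha\|w\|_{L^r(J_R)} .
\]
Split $G$ into parts dominated by $|z|^{p+1}$ and by $|w|^{p+1}$. For the first use Minkowski's inequality, Lemma \ref{Lq}(i) and \eqref{force}. For the second use Lemma \ref{inhom}(i). For $R'\ge R$ we get
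\[
 \|\D(1_{J_{R'}}G)\|_{L^r(J_R)}\lec(R')^{-\delta+}+(R')^{1-\frac{p(d+2)}{2r}-(p+1)\alpha}\lec(R')^{-\alpha-c}.
\]
Summing over $R'$ proves (a). Property (b) follows from \eqref{HS} with $\nu=r/p$.

\emph{The case $d=1$ and $0\le\Theta(p)<1/(p+1)$.} Here $2<p<5/2$. The upper bound on $\Theta(p)$ is equivalent to $(p+1)\delta>\frac1p+\frac{1-p}4$. So we can fix $\alpha\in(0,\delta)$ and $\alpha'$ with
\[
 0<\frac1p-\frac38<\alpha'<(p+1)\alpha-\frac{5-2p}8 .
\]
Put
\[
 \|w\|_X=\sup_R\inf_{w=w_1+w_2}\big(R^\alpha\|w_1\|_{A(J_R)}+R^{\alpha'}\|w_2\|_{L^4(J_R)}\big).
\]
Split $1_{J_{R'}}G=G_0+G_1+G_2$, with the parts dominated by multiples of $|z|^{p+1}$, $|w_1|^{p+1}$ and $|w_2|^{p+1}$.

As above, $\|\D G_0\|_{L^r(J_R)}\lec(R')^{-\delta+}$ for $4<r\le6$. Also $\|\D G_0\|_{L^2(J_R)}\lec(R')^{1/2-\delta+}$. Interpolating with $r$ near $4$ gives $\|\D G_0\|_{L^4(J_R)}\lec(R')^{-\delta+}$. Lemma \ref{Lq}(ii) and \eqref{force} give $[|\D G_0|^2]_{J_R}^{1/2}\lec(R')^{-\delta+1/(2q)+}$, and $q$ may be taken large. Together with Lemma \ref{inhom}, this shows
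\begin{align*}
 \|\D G_0\|_{A(J_R)}&\lec(R')^{-\delta+},\\
 \|\D G_1\|_{L^4(J_R)}+\|\D G_2\|_{L^4(J_R)}&\lec(R')^{\frac{5-2p}8-(p+1)\alpha}+(R')^{1-\frac{3p}8-(p+1)\alpha'}\lec(R')^{-\alpha'-c}.
\end{align*}
Summing over $R'$ proves (a).

For (b), use \eqref{HS} with $\nu=4/p$ for $w_2$ and for intervals of length at most $1$. For $w_1$, put $\lambda=\|w_1\|_{A(J_R)}$ and note that $|w_1|^p\le\lambda^{p-2}|w_1|^2+\lambda^{p-8/3}|w_1|^{8/3}$. Then \eqref{HS} with $\nu=3/2$ gives $[|w_1|^p]_{J_R}\lec\lambda^p\lec R^{-p\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi(w)=i\D f(z+w)$. For $w\neq w'$ in the unit ball of $X$, put $\lambda=\|w-w'\|_X$ and $H=|w|+|w'|+|w-w'|/\lambda$. Then $\|H\|_X\le3$, and Young's inequality gives
\[
 |f(z+w)-f(z+w')|\lec\lambda\big(|z|^{p+1}+H^{p+1}\big).
\]
By Lemma \ref{space}(a), $\Phi$ is a contraction of the unit ball when $T$ is large. Let $w$ be its fixed point and $u=z+w$.

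The iterates $w_n=\Phi^n(0)$ converge to $w$ almost everywhere. They are dominated by $H_*=\sum_n|w_{n+1}-w_n|\in X$. The weight $V=|z|^p+H_*^p$ is short range, and $|f(z+w_n)|\lec V|z+w_n|$. For large $R$, Lemma \ref{kato}(i) and induction give
\[
 \|V^{1/2}(z+w_n)\|_{L^2(I_R)}\le2\|V^{1/2}z\|_{L^2(I_R)} .
\]
By Fatou's lemma, $V^{1/2}u\in L^2(I_R)$. Applying Lemma \ref{kato}(i) to $w=i\D f(u)$, we see that $u$ is a solution on $I_R$ which scatters to $u_+^\omega$. It satisfies \eqref{K} because $|u|^p\lec V$, and it extends to a global solution.

Since $|f(u)|\lec(|u|^p+|z|^p)|w|+|z|^{p+1}$, Lemma \ref{kato}(ii) and \eqref{force} give \eqref{rate}. If $u'$ is another solution scattering to $u_+^\omega$ and satisfying \eqref{K}, apply Lemma \ref{kato}(ii) to $u-u'$ with $V=|u|^p+|u'|^p$ and $F=0$. Then $u=u'$ for large $t$, and hence for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uncond}]
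Let $u$ scatter to $u_+^\omega$. Put $w=u-z$ and $m(R)=\sup_{t\ge R}\|w(t)\|_{L^2}$. We must verify \eqref{K}. For $I\subset I_R$ and $S(I)=L^\infty(I;L^2)\cap L^{r_0}(I)$, the Strichartz estimate and \eqref{force} give
\begin{equation}\label{boot}
 \|w\|_{S(I)}\lec m(R)+R^{-\delta+}+|I|^{1-dp/4}\|w\|_{S(I)}^{p+1}.
\end{equation}
By Assumption \ref{ass}(ii), $\Im(w^*\Lambda f(u))=-\Im(z^*\Lambda f(u))$. This quantity is therefore $O(\min(|w|,|z|)|u|^{p+1})$. The identity for $\frac d{dt}\int w^*\Lambda w\,dx$ yields
\[
 m(R)^2\lec\int_R^\infty\!\!\int\big(|z|^{p+1}|w|+|z||w|^{p+1}\big)\lec R^{-\delta+}m(R)+\int_R^\infty\!\!\int|z||w|^{p+1}.
\]
If $p<1$, the last term is at most $\|z\|_{L^1(I_R;L^{2/(1-p)})}m(R)^{p+1}\lec R^{-\delta+}m(R)$.

If $p\ge1$, then $d=3$. For large $R$, \eqref{boot} and continuity give $\|w\|_{S(I)}\lec m(R)+R^{-\delta+}$ on unit intervals. Take $b$ large, so that $2\le(p+1)b'\le r_0$. By Lemma \ref{random}, the sum of $\|z\|_{L^b(I)}$ over the consecutive unit intervals in $I_R$ is $O(R^{-1/3})$. So the last term is $\lec R^{-1/3}(m(R)+R^{-\delta+})^2$.

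In both cases $m(R)\lec R^{-\delta+}$. Since $p\delta>1-dp/4$, a continuity argument in \eqref{boot} now gives $\|w\|_{L^{r_0}(J_R)}\lec R^{-\delta+}$. By \eqref{HS}, $[|w|^p]_{J_R}\lec R^{1-dp/4-p\delta+}$, and \eqref{K} follows.
\end{proof}

\section{Failure of uniqueness for lower powers}

In this section we prove Theorem \ref{counter}. Put $\LL=i\partial_t+\Delta$. The number $\e>0$ is small in terms of $d$ and $p$. The dyadic time $T_0$ is large and is chosen last. All functions are considered for $t\ge T_0$, and
\[
 D=\{(t,x):t\ge T_0,\ |x|\le200t\}.
\]

\subsection{A free wave which determines the point}
Let $B_0$ be a ball centered at $0$ on whose closure $\chi_0>0$, and let $L$ be a large integer. Take $\Gamma_k=g_kI$, where the $g_k$ are independent uniform signs for $k\in L\Z^d$ and are zero otherwise. If $\supp\psi\subset B_0$ and $k\in L\Z^d$, then the randomization of $(\psi/\chi_0)(\cdot-k)$ is $g_k\psi(\cdot-k)$. (If $\chi_0=1$ on $B_0$, all the $g_k$ may be taken to be signs.)

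Let $\psi=\psi_0\,\mathcal F^{-1}\LR\xi^{-d-2}$, where $0\ne\psi_0\in C_c^\infty(B_0)$ and $\hat\psi_0\ge0$. With $s=1/t$ and $y=x/t$,
\[
 \Psi:=e^{it\Delta}\psi=(4\pi it)^{-d/2}e^{i|x|^2/4t}a(s,y).
\]
Here $a(s,2\,\cdot)$ is the convolution of $\LR\cdot^{-d-2}$ with a Schwartz function which is smooth in $s$ and non-negative at $s=0$. Hence, for small $s$ and all $y$,
\begin{equation}\label{env}
 |a|\sim\LR y^{-d-2},\qquad|\partial_{s,y}^\alpha a|\lec\LR y^{-d-2},\qquad\nabla\Psi/\Psi=iy/2+O(s).
\end{equation}

Let $\lambda_n=2^nL$ for $n\ge0$, and let $n_*$ be a large integer. Define $c=c^\omega$ to be the free wave with components $c_0=g_0\Psi$, $g_0\nabla\Psi$, and
\[
 c_{\alpha,e,l}=\sum_{n\equiv l\ (\mathrm{mod}\ n_*)}g_{\lambda_ne}\,\lambda_n^{-\alpha}\,\Psi(t,x-\lambda_ne),
\]
where $\alpha\in\{\e,2\e\}$, $e\in\{\pm e_1,\dots,\pm e_d\}$ and $0\le l<n_*$. Its initial value is the randomization of a fixed $L^2$ function. We have $|c|\lec t^{-d/2}$ everywhere, and $|c|\sim|c_0|\sim t^{-d/2}$ on $D$.

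\begin{lem}\label{clock}
Let $\nu\in\R$. Let $W$ be supported in $D$ and satisfy $|W|+|\nabla_{t,x}W|\lec t^{-d(\nu+1)/2-2\e}$. Then there is a Lipschitz map $h$ with $h(0)=0$ such that $W=|c^\omega|^\nu h(c^\omega)$ for all $t\ge T_0$, $x$ and $\omega$.
\end{lem}

\begin{proof}
Let $P=(t,x)\in D$ and $P'=(t',x')$. Put $c=c^\omega(P)$ and $c'=c^{\omega'}(P')$. We claim that if $|c-c'|\le\eta t^{-d/2}$ with $\eta$ small, then
\begin{equation}\label{embed}
 t'\sim t,\qquad|c-c'|\gtrsim t^{-d/2-2\e}\min(1,|P-P'|).
\end{equation}

Granting the claim, define $h(c)=|c|^{-\nu}W(P)$ on the set of all values of $c^\omega$. Then $|h(c)|\lec|c|$. This gives $|h(c)-h(c')|\lec|c-c'|$ when $|c-c'|>\eta t^{-d/2}$. In the other case the same bound follows from \eqref{embed} and the hypothesis on $W$. If neither point is in $D$, both values vanish. Thus $h$ is well defined and Lipschitz, and it has a Lipschitz extension to the whole space with $h(0)=0$.

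To prove the claim, note first that $|c/c_0-c'/c_0'|\lec t^{d/2}|c-c'|$. By \eqref{env}, $|y-y'|\lec\eta+1/T_0$. Then $|c_0|\sim|c'_0|$ gives $t'\sim t$. Put
\[
 \varrho_n=\lambda_n|y-y'|+\lambda_n^2|s-s'|,\qquad
 E_n=\frac{\Psi(t,x-\lambda_ne)}{\Psi(t,x)}=e^{i(s\lambda_n^2/4-\lambda_ny\cdot e/2)}\frac{a(s,y-s\lambda_ne)}{a(s,y)} .
\]
With constants independent of $L$ and $n_*$, \eqref{env} gives
\[
 |E_n|\sim\LR{s\lambda_n}^{-d-2},\qquad|E_n(P)-E_n(P')|\lec\LR{s\lambda_n}^{-d-2}\min(1,\varrho_n).
\]
Suppose $\lambda_n\le t$ and $\varrho_n\le1$. For a suitable $e$ the phase of $E_n$ changes by $\sim\varrho_n$, while the last factor changes by $O(\varrho_n/L)$. For that $e$ we have $|E_n(P)-E_n(P')|\sim\varrho_n$.

Fix a small $\eta_1>0$. Let $n$ be the largest index with $\lambda_n\le t$ and $\varrho_n\le\eta_1$; it exists if $\eta$ and $1/T_0$ are small. Choose $e$ as above, and let $l\equiv n$. We may assume $\varrho_n>0$. By maximality of $n$,
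\[
 \varrho_n\gtrsim\min(1,t|y-y'|+t^2|s-s'|)\gtrsim\min(1,|P-P'|).
\]
Maximality also gives $|E_j(P)-E_j(P')|\lec\varrho_n/\eta_1$ for $j>n$. Indeed, either $\varrho_n\ge\eta_1/4$, or else $s\lambda_n>1/2$ and we use $\varrho_j\le4^{j-n}\varrho_n$.

Write $\epsilon_j=g_0g_{\lambda_je}$, and $\epsilon_j'$ for the same sign at $\omega'$. The difference of the two values of $c_{\alpha,e,l}/c_0$ is $D_\alpha+S_\alpha$, where
\[
 D_\alpha=\sum_{j\equiv n}\epsilon_j\lambda_j^{-\alpha}\big(E_j(P)-E_j(P')\big),\qquad
 S_\alpha=\sum_{j\equiv n}(\epsilon_j-\epsilon'_j)\lambda_j^{-\alpha}E_j(P').
\]
For large $n_*$ the term $j=n$ dominates the first sum, so $|D_\alpha|\sim\lambda_n^{-\alpha}\varrho_n$. Likewise, either both $S_\alpha$ vanish, or $|S_\alpha|\sim\lambda_{n'}^{-\alpha}|E_{n'}(P')|$, where $n'$ is the first index in the sum with $\epsilon_{n'}\ne\epsilon'_{n'}$.

If $n'=n$, then $|S_\alpha|\ge2|D_\alpha|$ because $\eta_1$ is small. If $n'\ne n$, the ratios $|S_\alpha|/|D_\alpha|$ for $\alpha=\e$ and $\alpha=2\e$ differ by a factor $\gtrsim2^{\e n_*}$. One of them therefore lies outside $[1/2,2]$. In all cases, $|D_\alpha+S_\alpha|\ge|D_\alpha|/2\gtrsim t^{-2\e}\varrho_n$ for some $\alpha$. This proves \eqref{embed}.
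\end{proof}

\subsection{Balancing the mass}
Put $\T w=|\tau|^{-d/2}e^{i|x|^2/4\tau}w(\tau,x/\tau)$. With $\tau$ as the time variable,
\[
 \LL\T w=\T(i\partial_\tau w+\tau^{-2}\Delta w).
\]
Let $\Sigma^k=H^k\cap\mathcal FH^k$, where $k>d/2$ is an integer.

\begin{lem}\label{res}
Let $I=[T_0,\infty)$ or $I=(-\infty,-1]$. Let $\T w^0$ be a free wave such that $|w^0|\gtrsim1$ and $\|w^0\|_{C^k}\lec1$ on $|y|\le201$, uniformly on $I$. Let $m$ be a real function supported in $|x|\le200|\tau|$, and suppose that $\tilde m(\tau,y)=|\tau|^dm(\tau,\tau y)$ is small in $L^1(I;H^k)$. Then there is $\rho=\T w$ with
\[
 \LL\rho=-im/\bar\rho,\qquad\|(w-w^0)(\tau)\|_{\Sigma^k}\lec\|\tilde m\|_{L^1(I\cap(\tau,\infty);H^k)} ,
\]
and $|\rho|\sim|\tau|^{-d/2}$ on $|x|\le200|\tau|$.
\end{lem}

\begin{proof}
It suffices to solve
\[
 w(\tau)=w^0(\tau)+\int_\tau^{\sup I}e^{i(1/\tau'-1/\tau)\Delta}(\tilde m/\bar w)(\tau')\,d\tau' .
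\]
The propagators are uniformly bounded on $\Sigma^k$, because $|1/\tau'-1/\tau|\le1$. The function $\tilde m$ is supported in a fixed ball, on which $H^k$ is an algebra and $w\mapsto1/\bar w$ is Lipschitz near $w^0$. So the right side is a contraction for $w-w^0$ in a small ball of $L^\infty(I;\Sigma^k)$.
\end{proof}

\subsection{Concentrating waves}
Fix $A\ge d+2$. The function $t^{-A}\mathrm U(A,\frac d2,i|x|^2/4t)$, where $\mathrm U$ is Tricomi's solution of Kummer's equation, is annihilated by $\LL$ for $x\ne0$. Moreover $\mathrm U(A,\frac d2,\zeta)\sim\zeta^{-A}$ as $\zeta\to i\infty$. We modify the profile on a large ball so that it becomes smooth and has no zeros. This gives
\begin{equation}\label{v}
 v=t^{-A}Q(x/\sqrt t),\qquad\LL v=Wv,\qquad W=t^{-1}W_0(x/\sqrt t),
\end{equation}
where $|Q|\sim\LR\cdot^{-2A}$ and $W_0$ is smooth and supported in a ball of radius $R_0\ge1$.

To realize $W$ through the nonlinearity, we shall construct bounded functions $Y,\sigma$ with
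\begin{equation}\label{large}
 |Y|+|\sigma|\gtrsim t^{-\gamma}\quad\text{on }|x|\le R_0\sqrt t,\qquad0<p\gamma<1-2\e .
\end{equation}
For $T=2^j\ge T_0$, put $\mu=T^{-\delta-2\e}$ and $\eta_j=\eta^*(t/T,x/T)$. Here $\eta^*$ is a real smooth cutoff with compact support in $\{t>0,\ |x|<200t\}$. We shall define $Y_j$ so that $\LL Y_j=0$ near $\supp\nabla_{t,x}\eta_j$ and, on that support, for $|\alpha|\le d+3$,
\begin{equation}\label{tame}
 |\partial_x^\alpha Y_j|\lec\mu T^{-d/2},\qquad
 \big|\partial_x^\alpha\big(|Y_j|^2,\ \Im\,Y_j^*\nabla Y_j\big)\big|\lec\mu^2T^{-d-|\alpha|}.
\end{equation}
The functions $\eta_jY_j$ will be placed in at most five blocks of components, with disjoint supports within each block. Put
\[
 Y=\sum_j\eta_jY_j,\qquad F=\sum_j\big((\LL\eta_j)Y_j+2\nabla\eta_j\cdot\nabla Y_j\big).
\]
Then
\[
 m_1:=\Im(Y^*F)=\sum_j\Big(\tfrac12\partial_t(\eta_j^2)|Y_j|^2+\nabla(\eta_j^2)\cdot\Im\,Y_j^*\nabla Y_j\Big).
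\]
Both $F$ and $m_1$ are supported in $D$, and \eqref{tame} implies
\begin{equation}\label{F}
 |F|+|\nabla_{t,x}F|\lec t^{-d(p+1)/2-2\e},\qquad|\partial_x^\alpha m_1|\lec t^{-1-d-2\delta-|\alpha|}\quad(|\alpha|\le d).
\end{equation}

\medskip\noindent\emph{Case 1: $\Theta(p)>1/2$.} Then $d\ge2$. We use a standing spherical wave, and omit $\sigma$. Let $\mathcal J(x)=\int_{S^{d-1}}e^{ix\cdot\xi}d\xi$. Recall that $|\mathcal J|+|\nabla\mathcal J|\sim\LR x^{-(d-1)/2}$, and that for $|x|\ge1$ we have $\mathcal J=\sum_\pm e^{\pm i|x|}a_\pm(|x|)$ with symbols $a_\pm$ of order $-(d-1)/2$.

Choose $\phi\in C_c^\infty((3/4,9/4))$ equal to $1$ on $[1,2]$, and write $\phi(s)=\int\check\phi(\lambda)e^{-is\lambda}d\lambda$. Let $\phi_0\in C_c^\infty((-1/2,1/2))$ equal $1$ near $0$. Define the free waves
\[
 B=\int\check\phi(\lambda)\phi_0(\lambda/T)e^{-it(1+\lambda/T)}\mathcal J\big(\sqrt{1+\lambda/T}\,x\big)\,d\lambda,\qquad Y_j=\mu T^{-1/2}(B,\nabla B).
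\]
Let $\eta^*=1$ on $[1/2,4]\times\{|x|\le20\}$, with support in $(1/4,8)\times\{|x|<40\}$. Assign the blocks according to $j$ modulo $5$.

For $T\le t\le2T$ and $|x|\le R_0\sqrt t$,
\[
 (B,\nabla B)=e^{-it}(\mathcal J,\nabla\mathcal J)+O\big(T^{-1/2}\LR x^{-(d-1)/2}\big).
\]
This gives the lower bound in \eqref{large} with $\gamma=\delta+2\e+(d+1)/4$. At $\e=0$, the inequality $p\gamma<1$ is exactly $\Theta(p)>1/2$.

For $1\le|x|\le40T$, write $B=\sum_\pm e^{-it\pm i|x|}B_\pm$ according to the decomposition of $\mathcal J$. For $|x|\sim T$ we have $|\partial_x^\alpha B_\pm|\lec T^{-(d-1)/2-|\alpha|}$. Factor $\check\phi(\lambda)e^{-i\lambda(t\mp|x|/2)/T}$ out of the integrand of $B_\pm$. The remaining factor has $k$-th $\lambda$-derivative $O(T^{-k/2}\LR\lambda^k)$. Its Taylor polynomial at $\lambda=0$ contributes only derivatives of $\phi$ at $(t\mp|x|/2)/T$.

Hence $B_\pm$ and its derivatives are $O(T^{-\infty})$ unless $(t\mp|x|/2)/T\in\supp\phi$. The same argument applies to $B$ itself for $|x|\le1$, with $t/T$ in place of $(t\mp|x|/2)/T$. On $\supp\nabla_{t,x}\eta_j$ we have $t\le T/2$, $t\ge4T$ or $|x|\ge20T$. So at most one of $B_\pm$ is non-negligible there, and only where $|x|\sim T$. Its oscillating factor cancels in the quadratic expressions, which proves \eqref{tame}.

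\medskip\noindent\emph{Case 2: $\Theta(p)>1/(p+1)$.} Here a focusing Gaussian beam leaves a slow wave $\sigma$ behind. Let $\eta^*=1$ near $(1,0)$, with support in $(3/4,5/4)\times\{|x|<1\}$; one block is enough. Put $\tau=t-T$ and $\ell=T^{1/2+\e}$, and define
\begin{gather*}
 B=(1+i\tau)^{-d/2}e^{-|x|^2/(4+4i\tau)},\qquad B'=B(\tau,x-\ell e_1),\\
 b_j=\mu(B,2\nabla B,B',2\partial_1B'),\qquad b=\sum_j\eta_jb_j .
\end{gather*}
For a vector $b=(b^0,b^1,b^2,b^3)\in\C\times\C^d\times\C\times\C$, let $\zeta=b^1/b^0$ and $\zeta'=b^3/b^2-\zeta_1$, and set
\[
 G(b)=|b^0|^{p+1}\,\phi_1(\zeta)\,\phi_2(\zeta')\,\phi_3(|b^2|/|b^0|).
\]
The cutoffs $\phi_1,\phi_2,\phi_3\ge0$ are smooth. They are supported in $\{|\zeta|<1\}$, $\{|\zeta'-i|<1/2\}$ and $(1/4,4)$, and equal $1$ near $0$, near $i$ and on $[1/2,2]$, respectively. Thus $G$ is homogeneous of degree $p+1$ and smooth away from $0$.

Along $\eta_jb_j$ we have $\zeta=-x/(1+i\tau)$ and $\zeta'=\ell/(1+i\tau)$. Hence $G_j:=G(\eta_jb_j)$ is supported where $-\tau\sim\ell$ and $|x|\le\LR\tau$, and there $\eta_j=1$. Moreover
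\[
 G_j=S_j\ell^{-1}\tilde G_j(\tau/\ell,x/\ell),\qquad S_j=\ell(\mu\ell^{-d/2})^{p+1}=:T^{-\gamma},
\]
where the $\tilde G_j\ge0$ are bounded in $C_c^\infty$ and satisfy $\tilde G_j\gtrsim1$ near $(-1,0)$. At $\e=0$ we have $\gamma=(p+1)(\delta+d/4)-1/2>0$. The inequality $p\gamma<1$ then reads $\delta(p+1)(2p+1)<1$, which is the hypothesis of this case.

Let $\sigma=\sum_j\sigma_j$ with $\sigma_j=i\D G_j$, so that $\LL\sigma=G(b)$. We have $\sigma_j=0$ for $t\ge T$. Estimating Fourier transforms in $L^1$, we find for $t\le T$
\[
 |\partial_x^\alpha\sigma_j|\lec S_j\ell^{-|\alpha|},\qquad\sigma_j=i\int_t^\infty G_j(t',x)\,dt'+O(S_jT^{-2\e}).
\]
The integral is non-negative. It is $\gtrsim S_j$ if $t\le T/2$ and $|x|\le R_0\sqrt t$. Summing the imaginary parts proves \eqref{large}.

It remains to supply the mass of $\sigma$. Put $\kappa_j=\mu^p\ell^{-\delta}$, so that $S_j=\kappa_j\mu\ell^{-d/2}$. On $\supp G_j$ we have $|\partial_x^\alpha\sigma|\lec S_j\ell^{-|\alpha|}$. Apply Lemma \ref{res} on $\tau\le-1$, with a large $k$, the free wave $B$, and $m=\mu^{-2}\Im(\bar\sigma G_j)$. The norm of $\tilde m$ is $O(\kappa_j^2)$, which is small. We obtain $\rho_j$, which we continue by $B$ for $\tau\ge-1$. Put
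\[
 Y_j=(b_j,\mu\rho_j),\qquad Y=(b,\beta).
\]
Then
\begin{equation}\label{case2}
 \LL Y=F+\big(0,-i\,\Im(\bar\sigma G(b))/\bar\beta\big),\qquad|\sigma|\le|b|\sim|\beta|\ \text{ on }\supp G(b).
\end{equation}

Finally we check \eqref{tame}. On $\supp\nabla_{t,x}\eta_j$ we have $|\tau|+|x|\sim T$. For $|\tau|\le1$, $Y_j$ is $O(T^{-\infty})$ with all derivatives. For $|\tau|\ge1$, each component of $Y_j$ or $\nabla Y_j$ has the form $\mu\T w$, centered at $0$ or at $\ell e_1$, with $w$ bounded in $\Sigma^{k-1}$. The quadratic phase cancels in the quadratic expressions. The bounds then follow from $|\tau|^{-n}\LR{x/\tau}^{-n}\sim T^{-n}$.

\subsection{The nonlinearity}
Apply Lemma \ref{res} on $[T_0,\infty)$ with $k=d$, the free wave $\Psi$, and $m=m_1+m_2$, where $m_2=(\Im W)|v|^2$. By \eqref{v} and \eqref{F}, $\|\tilde m\|_{L^1(I_R;H^d)}\lec R^{-2\delta}$. Let $\rho$ be $g_0$ times the resulting function. It still solves $\LL\rho=-im/\bar\rho$, and $|\rho|\sim|c|$ on $D$. Define
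\[
 u^\vartheta=(c,\rho,Y,\sigma,e^{i\vartheta}v),\qquad\vartheta\in\R/2\pi\Z .
\]
We have $\|\LL u^\vartheta\|_{L^1(I_R;L^2)}\lec R^{-\delta}$. For $F$ this follows from \eqref{F}. In Case 2, the terms $G_j$ and $\Im(\bar\sigma G_j)/\bar\beta$ have norm $O(\mu\kappa_j)$. For $\rho$ and $v$ it follows from the bound on $\tilde m$ and from \eqref{v}.

Thus $u^\vartheta$ lies in the Strichartz spaces and scatters to $(c^\omega(0),g_0\psi,0,0,0)$, with \eqref{rate}. This final state is $u_+^\omega$ for a fixed $u_+\in L^2$.

\begin{proof}[Proof of Theorem \ref{counter}]
We build $f$ as a sum of terms of one type, using the same letters for the coordinates of $\C^N$. Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $X,Z$ be groups of coordinates, let $\xi$ be a further coordinate, and let $\Phi$ be a function with values in the $Z$-space. With a large constant $C_0$, the term $\mathcal E(X,Z,\xi;\Phi)$ has the components
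\[
 f_Z=\tilde\chi\,\Phi,\qquad f_\xi=-i\tilde\chi\,\Im(Z^*\Phi)/\bar\xi,\qquad
 \tilde\chi=\chi\Big(\frac{|Z|}{|X|}\Big)\chi\Big(\frac{|X|}{C_0|\xi|}\Big).
\]
Its other components vanish, and it is $0$ where $X=0$. It satisfies $\Im(u^*\mathcal E)=0$. Suppose that $|\Phi|\lec H|X|$ and $|\nabla\Phi|\lec H$ on $\{|Z|\le2|X|\}$, where $H$ is $|X|^p$ or $|u|^p$. Then $\mathcal E$ is continuous and $|\nabla\mathcal E|\lec H$, because $|Z|\lec|X|\lec|\xi|$ on the support of $\tilde\chi$.

By Lemma \ref{clock}, \eqref{F} and \eqref{v}, there are Lipschitz maps $h_l,h$, vanishing at $0$, such that
\[
 F^l=|c|^ph_l(c),\qquad W=|c|^{\nu-1}h(c),\qquad\nu=(2-4\e)/d .
\]
Here $Y^l,F^l$ denote the blocks of $Y,F$. Let $f=f_1+f_2$, where
\begin{align*}
 f_1&=\sum_l\mathcal E\big(c,Y^l,\rho;\,|c|^ph_l(c)\big)+\mathcal E\big(b,\sigma,\beta;\,G(b)\big),\\
 f_2&=\mathcal E\big(c,v,\rho;\,|c|^{\nu-1}h(c)\,\chi(|c|^\nu|u|^{-p})\,v\big).
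\end{align*}
In Case 1, all terms involving $b$ are omitted, here and below. Then
\begin{equation}\label{lip}
 |\nabla f_1|\lec|c|^p+|b|^p,\qquad|\nabla f_2|\lec|u|^p,\qquad|f_2|\lec|u|^p|v| .
\end{equation}
So Assumption \ref{ass} holds. Also $f$ commutes with the rotation $v\mapsto e^{i\vartheta}v$.

Along $u^\vartheta$, each cutoff $\tilde\chi$ equals $1$ wherever its $\Phi$ is non-zero. This follows from \eqref{tame}, \eqref{case2}, $|v|\lec t^{-A}$, and $|\rho|\sim|c|\sim t^{-d/2}$ on $D$. On $\supp W$ we have $|c|^\nu\sim t^{-1+2\e}\ll|u^\vartheta|^p$ by \eqref{large}, so the remaining cutoff equals $1$ too. Comparing with the equations for $c,\rho,Y,\sigma,v$, we obtain $\LL u^\vartheta=f(u^\vartheta)$ for $t\ge T_0$. These solutions extend globally, and (a) follows.

For (b), suppose that a solution $u$ scatters to $u_+^\omega$ and satisfies \eqref{K}. Put $\tilde u=(c,\rho,Y,\sigma,0)$. Since $f_1$ does not involve $v$,
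\[
 |\LL\tilde u-f_1(\tilde u)|=|m_2/\rho|\lec t^{-1}|v|.
\]
The weight $V=|u|^p+|c|^p+|b|^p$ is short range. Indeed $c$ and $b$ are bounded, and
\[
 [|c|^p+|b|^p]_{J_R}\le\int_{J_R}\big(\|c\|_{L^\infty}^p+\|b\|_{L^\infty}^p\big)\,dt\lec R^{-\delta}+R^{-p\delta}.
\]
The last component of $u$ is at most $|u-\tilde u|$ in modulus. So \eqref{lip} gives
\[
 |\LL(u-\tilde u)|\lec V|u-\tilde u|+t^{-1}|v|.
\]
By Lemma \ref{kato}(ii), $\|u(t)-\tilde u(t)\|_{L^2}\lec t^{d/4-A}$.

Since $\gamma<1/p<A$, \eqref{large} now implies that $|u|\gtrsim t^{-\gamma}$ on at least half of the ball $|x|\le\sqrt t$ for all large $t$. Testing with a Gaussian of width $\sqrt R$ gives $[|u|^p]_{J_R}\gtrsim R^{1-p\gamma}\to\infty$. This contradicts \eqref{K}.
\end{proof}

\end{document}
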